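# A short proof of the relaxation time bound for general one-dimensional kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky proved an East-type upper bound on the relaxation time of every finite-range kinetically constrained model in one dimension, with arbitrary inhomogeneous rules and state spaces, on every irreducible component. We give a short, self-contained proof. It rests on one covariance estimate, obtained by exchanging the right halves of two independent equilibrium configurations. No Markov chains are coupled. The proof also improves the dependence on the range $R$: as the infection probability $q$ tends to $0$, the exponent becomes $O(R^2\log^2(1/q))$ instead of $O(R^3\log^2(1/q))$, which is optimal.

## 1. Introduction

### The model

We use the setting of [H]. Each site $x\in\mathbb Z$ carries a finite positive probability space $(\mathcal S_x,\pi_x)$ and a set $\mathcal I_x\subset\mathcal S_x$ of *infected* states, with $\pi_x(\mathcal I_x)\ge q>0$. The other states are *healthy*. Fix a volume $L\subset\mathbb Z$ and a boundary condition outside $L$, and let $\pi=\bigotimes_{x\in L}\pi_x$.

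Each $x\in L$ has an arbitrary family of *rules*, which are subsets of $\{y:0<|y-x|\le R\}$, where $R\ge1$. The constraint $c_x(\eta)$ equals $1$ if some rule of $x$ is entirely infected, and $0$ otherwise. A *move at $x$* is allowed when $c_x(\eta)=1$, and replaces $\eta_x$ by any state, possibly the same one. Moves can be undone, since $c_x$ does not depend on $\eta_x$.

Let $\mathcal C$ be an irreducible component for these moves, and let $\mu=\pi(\cdot\mid\mathcal C)$. The *general kinetically constrained model* (KCM) resamples each site $x$ from $\pi_x$ at rate $c_x$. Its relaxation time $T_{\rm rel}$ is the least constant such that, for all local $f:\mathcal C\to\mathbb R$,

$$\operatorname{Var}_\mu(f)\le T_{\rm rel}\,\mathcal D(f),\qquad \mathcal D(f)=\sum_{x\in L}\mu\big(c_x\operatorname{Var}_{\pi_x}(f)\big).$$

For infinite $L$, the meaning of $\mathcal C$ and $\mu$ is spelled out in Section 5.

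### Previous results

Aldous and Diaconis [AD] proved that the East model has finite relaxation time. Cancrini, Martinelli, Roberto and Toninelli [CMRT] introduced the bisection method for KCM and found the sharp asymptotics of its logarithm. The ergodic component of the FA-1f model on an interval was treated in [BCMRT]. See [HT] for a survey. For general KCM, the main theorem of Hartarsky [H] states that

$$T_{\rm rel}\le (2/q)^{CR^2\min(\log|L|,\;R\log(2/q))}\tag{1}$$

for an absolute constant $C$. I know of no other proof of (1), and of no better bound in this generality.

### What is new

**Theorem 1.** *Every general KCM satisfies*

$$T_{\rm rel}\le (2R/q)^{200\,R\,\min(\log_2|L|,\;R\log_2(2/q))}.$$

Since $2R/q\le(2/q)^{2R}$, this implies (1). The main contribution is the proof.

The proof in [H] couples two copies of a dynamics that resamples a left interval $I$ and a right interval $J$. Infection may have to pass between $I$ and $J$ about $R$ times, so the coupling is followed through that many rounds. For long overlaps this requires a time discretisation, a lemma showing progress in each round, and an auxiliary comparison chain. Short overlaps require a second coupling. The theorem then follows from the recursion of [CMRT], which averages over the position of the overlap on every scale.

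We remove the rounds. Suppose that, *in one and the same configuration*, one block in the overlap can gain no infection from moves in $I$, and a block to its right can gain none from moves in $J$. Then neither block can gain any infection at all (Lemma 4). An $L^2$ estimate lets us impose both conditions at once, and a symmetry then gives the two-block inequality (Proposition 5). We use this inequality twice. With no overlap, it gives a bound polynomial in $|L|$. With one fixed overlap, it gives a bound uniform in $|L|$.

Several ideas are borrowed. Conditioning on the irreducible components of a subinterval comes from [H], as do the two uses of monotonicity in Lemma 2. Exchanging parts of two independent copies is the idea behind van den Berg's disagreement percolation [vdB]. Section 4 uses the halving of [CMRT], the change of measure of Holley and Stroock [HS], and the squaring argument of Knabe [K] and of Fannes, Nachtergaele and Werner [FNW]. Everything needed for Theorem 1 is proved below.

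## 2. Saturated cuts

Replacing $R$ by $\lfloor R\rfloor$, we assume that $R$ is an integer. Until Section 5, $L$ is finite. Relabelling its sites in order does not increase distances, so we take $L=\{1,\dots,n\}$. We use only that $c_x$ is an increasing function of the set of infected sites $y\in L$ with $0<|y-x|\le R$.

For $I\subset L$, an *$I$-path* is a sequence of allowed moves at sites of $I$. Write $\eta\sim_I\eta'$ if an $I$-path leads from $\eta$ to $\eta'$, and call the equivalence classes *$I$-classes*. A site is *$I$-active* in $\eta$ if some $I$-path from $\eta$ makes a move there. The set of $I$-active sites, and the states of all other sites, are constant on each $I$-class.

A *cut* is a point $a\in\mathbb Z+\frac12$. Its *block* $B_a=\{x\in L:|x-a|<R\}$ has at most $2R$ sites. The subscripts $<a$ and $>a$ denote the parts of a set or configuration to the left and right of $a$. We say that

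> the cut $a$ is *$I$-saturated* in $\eta$ if all $I$-active sites of $B_a$ are infected in $\eta$.

**Lemma 2.**

(i) *Giving an $I$-active site any infected state does not change the $I$-class. Consequently, under $\pi$, given the $I$-class and the states outside $B_a$, the cut $a$ is $I$-saturated with probability at least $\prod_{x\in B_a}\pi_x(\mathcal I_x)$.*

(ii) *Suppose a path from $\eta$ makes no move at a site of $(B_a)_{>a}$ that is healthy in $\eta$. If all its moves to the right of $a$ are deleted, the remaining moves are still allowed. The same holds with left and right exchanged.*

*Proof.* (i) Let $x$ be $I$-active. Follow an $I$-path until just before its first move at $x$, give $x$ the desired state, and undo the earlier moves in reverse order. They are still allowed, because $x$ is now infected.

For the consequence, note that the $I$-active sites of $B_a$ have their product law conditioned on some event. By the first claim, this event contains the event that they are all infected.

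(ii) At each step the new configuration agrees with the old one to the left of $a$. In $(B_a)_{>a}$ it agrees with $\eta$, so it has every infection that the old one has there. ∎

**Lemma 3.** *If $\eta\sim_V\eta'$ and the cut $a$ is $V$-saturated in both, then*

$$\eta\ \sim_{V_{>a}}\ \eta_{<a}\,\eta'_{>a}\ \sim_{V_{<a}}\ \eta'.$$

*Proof.* Apply Lemma 2(ii) twice. In a $V$-path from $\eta$ to $\eta'$, delete the moves to the left of $a$. In a $V$-path from $\eta'$ to $\eta$, delete those to the right of $a$. ∎

**Lemma 4.** *Let $a\le b$ be cuts, and let $I\supset V_{<b}$ and $J\supset V_{>a}$. If $a$ is $I$-saturated and $b$ is $J$-saturated in $\eta$, then both are $V$-saturated in $\eta$.*

*Proof.* Otherwise some $V$-path from $\eta$ makes a move at a site of $B_a\cup B_b$ that is healthy in $\eta$. Stop the path after the first such move, and call its site $x$. By symmetry assume $x\le(a+b)/2$, so that $x\in B_a$ and $x<b$. By Lemma 2(ii) we may delete all moves to the right of $b$. This leaves an $I$-path with a move at $x$, so $a$ is not $I$-saturated, a contradiction. ∎

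## 3. The two-block inequality

Let $P_I$ be conditional expectation under $\pi$ given the $I$-class, and let $Q_I=1-P_I$. These are orthogonal projections in $L^2(\pi)$. Inequalities between operators are meant as quadratic forms.

**Proposition 5.** *Let $k\ge1$, let $z$ be a cut, and put $z_j=z+2Rj$ for $|j|<k$. Let $I,J\subset V\subset L$ satisfy $I\supset V_{<z_{k-1}}$ and $J\supset V_{>z_{1-k}}$. If $\pi_x(\mathcal I_x)\ge p$ on all the blocks $B_{z_j}$, then*

$$Q_I+Q_J\ge(1-2\sqrt\varepsilon)\,Q_V,\qquad\text{where }\varepsilon=(1-p^{4R})^k.$$

*Proof.* Both quadratic forms are sums over $V$-classes. So fix a $V$-class, let $\nu$ be $\pi$ conditioned on it, and let $\nu(f)=0$. Put $u=P_If$ and $v=P_Jf$. Take independent $\eta,\eta'$ with law $\nu$, and set

$$X=u(\eta)-u(\eta'),\qquad Y=v(\eta)-v(\eta').$$

Let $G$ be the event that some $z_j$ is $V$-saturated in both $\eta$ and $\eta'$.

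*On $G$, use symmetry.* Let $a$ be the leftmost such cut, and map $(\eta,\eta')$ to

$$(\xi,\xi')=(\eta_{<a}\,\eta'_{>a},\ \eta'_{<a}\,\eta_{>a}).$$

By Lemma 3, $\eta\sim_J\xi\sim_I\eta'$ and $\eta'\sim_J\xi'\sim_I\eta$. So the map stays in the $V$-class, changes the sign of $X$, and preserves $Y$. It preserves the set of sites infected in both copies, hence also $a$, so it is an involution of $G$. Finally, $\pi(\xi)\pi(\xi')=\pi(\eta)\pi(\eta')$. Therefore

$$\mathbb E[XY\mathbf 1_G]=0.$$

*Off $G$, use Cauchy–Schwarz.* Let $E_I$ be the event that no $z_j$ with $j\le0$ is $I$-saturated in both copies. Let $E_J$ be the event that no $z_j$ with $j\ge0$ is $J$-saturated in both copies. By Lemma 4,

$$G^c\subset E_I\cup E_J.$$

Condition on the $I$-classes of $\eta$ and $\eta'$. This fixes $X$ and the $I$-active sites, and the copies remain independent. The blocks $B_{z_j}$ are disjoint. So by Lemma 2(i), each $z_j$ is $I$-saturated in both copies with probability at least $p^{4R}$, whatever happens in the other blocks. Hence $E_I$ has conditional probability at most $\varepsilon$, and $\mathbb E[X^2\mathbf 1_{E_I}]\le\varepsilon\,\mathbb E[X^2]$. Likewise $\mathbb E[Y^2\mathbf 1_{E_J}]\le\varepsilon\,\mathbb E[Y^2]$. Thus

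$$\mathbb E[XY]\le\|X\mathbf 1_{E_I}\|_2\|Y\|_2+\|X\|_2\|Y\mathbf 1_{E_J}\|_2\le2\sqrt\varepsilon\,\|X\|_2\|Y\|_2 .$$

As $u$ and $v$ are centred, this says that $\nu(uv)\le2\sqrt\varepsilon\,\sqrt{\nu(u^2)\nu(v^2)}$.

*Conclusion.* Let $s=\nu(u^2)+\nu(v^2)=\nu(f(u+v))$. Then

$$s^2\le\nu(f^2)\,\nu\big((u+v)^2\big)\le\nu(f^2)\,(1+2\sqrt\varepsilon)\,s.$$

Hence $\nu((Q_If)^2)+\nu((Q_Jf)^2)=2\nu(f^2)-s\ge(1-2\sqrt\varepsilon)\,\nu(f^2)$. ∎

## 4. Proof of Theorem 1 in finite volume

Write $Q_x=Q_{\{x\}}$. Then $Q_xf=c_x\,(f-\pi_x(f))$, so $\|Q_xf\|^2=\pi(c_x\operatorname{Var}_{\pi_x}(f))$. Note also that $\ker Q_I=\bigcap_{x\in I}\ker Q_x$. Let $T(m)$ be the least nonnegative constant such that

$$Q_I\le T(m)\sum_{x\in I}Q_x\qquad\text{for all intervals }I\subset L\text{ with }|I|\le m.$$

Clearly $T(1)\le1$. Testing the case $I=L$ on functions supported in $\mathcal C$ gives $T_{\rm rel}\le T(n)$.

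### Step 1: no overlap

Split an interval $V$ at a cut $z$ into $I=V_{<z}$ and $J=V_{>z}$. We claim that

$$Q_V\le K\,(Q_I+Q_J),\qquad K=2\,(64R/q)^{2R}.\tag{2}$$

At each site of $B_z$, multiply the weights of the healthy states by $t=q/(64R)$ and renormalise. Under the resulting product measure $\tilde\pi$, each site of $B_z$ is healthy with probability at most $t/q=1/(64R)$. Proposition 5 applies to $\tilde\pi$ with $k=1$ and $\varepsilon\le 1/16$. It gives (2) for $\tilde\pi$, with $2$ in place of $K$.

To return to $\pi$, note that for every $W\subset L$,

$$\|Q_Wf\|^2=\min\big\{\pi\big((f-g)^2\big):\ g\text{ is constant on }W\text{-classes}\big\},$$

and that the classes do not depend on the measure. The largest and smallest values of $\tilde\pi/\pi$ differ by a factor of at most $t^{-2R}$. So changing the measure costs at most this factor, which proves (2).

Splitting intervals in half, we get $T(2m)\le K\,T(m)$ from (2). Hence

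$$T(m)\le K^{\lceil\log_2m\rceil}\le K^{2\log_2m}\qquad(m\ge1).\tag{3}$$

### Step 2: one fixed overlap

Let $k=\lceil5q^{-4R}\rceil$ and $d=4Rk$. We claim that

$$T(n)\le4\,T(3d).\tag{4}$$

Cover $L$ by the intervals $I_j=L\cap(2jd,\,2jd+3d]$ for $j=0,1,\dots$, stopping at the first one that contains $n$. Each site lies in at most two of them. Put $h_j=Q_{I_j}$ and $H=\sum_jh_j$. We bound the cross terms in $H^2$.

Consecutive intervals overlap in $d$ sites. Apply Proposition 5 with $z$ in the middle of the overlap and $p=q$. Since $2\sqrt\varepsilon\le2e^{-5/2}<\frac14$, the nonzero eigenvalues of $h_j+h_{j+1}$ are at least $\frac34$. So $(h_j+h_{j+1})^2\ge\frac34(h_j+h_{j+1})$, that is,

$$h_jh_{j+1}+h_{j+1}h_j\ge-\tfrac14(h_j+h_{j+1}).$$

Non-consecutive intervals $I_i,I_j$ are at distance greater than $R$. Since $Q_x$ and $Q_y$ commute when $|x-y|>R$, the operators $\sum_{x\in I_i}Q_x$ and $\sum_{y\in I_j}Q_y$ commute. So do the projections $h_i,h_j$ onto their ranges, and thus $h_ih_j\ge0$.

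Summing, we obtain $H^2\ge H-\frac12H=\frac12H$. As $\ker H=\ker Q_L$, it follows that

$$Q_L\le2H\le2\,T(3d)\sum_j\sum_{x\in I_j}Q_x\le4\,T(3d)\sum_{x\in L}Q_x.$$

This proves (4).

Finally, $3d\le72Rq^{-4R}\le(2/q)^{7R}$ and $4\le K\le(2R/q)^{13R}$. So (3) and (4) give

$$T_{\rm rel}\le T(n)\le K^{\min(2\log_2n,\ 15R\log_2(2/q))}\le(2R/q)^{200R\min(\log_2n,\ R\log_2(2/q))}.\qquad∎$$

## 5. Infinite volume

In [H], infinite volumes are handled by an appeal to finite-volume approximation. If $\mu$ is defined as a weak limit of finite-volume measures, our inequality passes to the limit at once, since it involves only expectations of local functions. For completeness, we also treat the intrinsic definition.

Call a site *active* if it is $\Lambda$-active for some finite $\Lambda\subset L$. As in [H, Section 3], a component $\mathcal C$ consists of the configurations with a prescribed set $A$ of active sites and prescribed states off $A$. It may happen that $\pi(\mathcal C)=0$. We therefore let $\mu$ be *any* probability measure on $\mathcal C$ whose conditional law given the $\Lambda$-class is proportional to $\bigotimes_{x\in\Lambda}\pi_x$, for every finite $\Lambda$. This includes $\pi(\cdot\mid\mathcal C)$ whenever $\pi(\mathcal C)>0$.

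Let $f$ be local, and let $T$ be the bound in Theorem 1. The $\Lambda$-classes are irreducible components of KCM on $\Lambda$, so Section 4 gives

$$\operatorname{Var}_\mu(f)\le T\,\mathcal D(f)+\operatorname{Var}_\mu(P_\Lambda f).$$

By bounded convergence, it suffices to show that $P_\Lambda f(\eta)-P_\Lambda f(\eta')\to0$ as $\Lambda\uparrow L$, for all $\eta,\eta'\in\mathcal C$. We use the same exchange as before.

Fix $k$ cuts on each side of the support of $f$, all with disjoint blocks, and a bounded interval containing these cuts and blocks. Take $\Lambda$ so large that all sites of $A$ in this interval are $\Lambda$-active in both $\eta$ and $\eta'$. Sample $\zeta,\zeta'$ independently from the $\Lambda$-classes of $\eta,\eta'$. By Lemma 2(i), with probability at least $1-2(1-q^{4R})^k$, on each side one of our cuts is $\Lambda$-saturated in both samples. On this event, let $a<b$ be the outermost such cuts, and let $W=L\cap(a,b)$.

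Fix a configuration $\sigma$ on $W$ that is infected on $A\cap W$ and has the prescribed states elsewhere. By Lemma 2(i), some $\Lambda$-path from $\zeta$ turns $\zeta_W$ into $\sigma$. By Lemma 2(ii), applied at $a$ and at $b$, we may delete its moves outside $W$. The same holds for $\zeta'$. Moreover, $\zeta$ and $\zeta'$ have the same infected sites in $B_a\cup B_b$, so the constraints in $W$ see the same boundary condition in both.

Exchanging $\zeta_W$ and $\zeta'_W$ therefore keeps each sample in its $\Lambda$-class. As in Proposition 5, this is a measure-preserving involution of our event, and it exchanges $f(\zeta)$ and $f(\zeta')$. Hence

$$|P_\Lambda f(\eta)-P_\Lambda f(\eta')|\le4\|f\|_\infty(1-q^{4R})^k$$

for all large $\Lambda$. Since $k$ is arbitrary, Theorem 1 follows. ∎

## 6. Remark: the dependence on the range is optimal

Theorem 1 gives $\limsup_{q\to0}\log T_{\rm rel}/\log^2(1/q)=O(R^2)$, whereas (1) gives $O(R^3)$. The order $R^2$ is attained.

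Take $L=\mathbb Z$ with two states per site, each site being infected with probability $q$. Divide $\mathbb Z$ into groups of $r$ consecutive sites, and allow a move at a site when the next group to the right is entirely infected. The range is $R=2r-1$. All sites are active $\pi$-almost surely, so we may take $\mu=\pi$.

Consider functions that depend only on which groups are entirely infected. For these, $\mathcal D$ is at most $r$ times the Dirichlet form of the East model with infection probability $q^r$. Hence $T_{\rm rel}\ge T_{\rm East}(q^r)/r$. It is known that $\log T_{\rm East}(p)\sim\log^2(1/p)/(2\log2)$ as $p\to0$; see [CMRT] and [FMRT, Theorem 3.2]. Therefore

$$\liminf_{q\to0}\frac{\log T_{\rm rel}}{\log^2(1/q)}\ge\frac{r^2}{2\log 2}\ge\frac{R^2}{8\log2}.$$
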